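\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,stmaryrd,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathsf{D}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Lf}{\mathsf{L}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Th}{\mathcal{T}_h}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\n}{\bm{n}}
\newcommand{\bt}{\bm{\tau}}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{Stability and accuracy of the unpenalized Bassi--Rebay method\\ for diffusion problems on simplicial meshes}
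\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The original method of Bassi and Rebay (BR1) couples elements through arithmetic averages and contains no penalty. It is usually classified as weakly stable and suboptimal. We give a necessary and sufficient condition for its uniform coercivity on quasi-uniform simplicial meshes in any dimension $d\ge2$. The condition involves only the reference operator and the connectivity of the mesh. It applies to the discontinuous Galerkin (DG) method and to symmetric, nullspace consistent summation-by-parts (SBP) operators with polynomial traces. For the degree $p$ DG method with Dirichlet boundary conditions, the system matrix is singular on every triangular mesh unless $p\in\{1,2,4\}$, and on every tetrahedral mesh unless $p\in\{1,2,3,4,5,7\}$. For these degrees, coercivity is produced by irregularities of the mesh; on triangles, it suffices that every element be near two adjacent interior vertices of odd valence. Under the usual regularity assumptions, the solution error is then of order $h^{p+1}$, the functional error is of order $h^{2p}$, and there are no spurious eigenvalues. When the condition fails, the solution error can be of order exactly $h^p$, for every $p$.
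\end{abstract}

\section{Introduction}

Discontinuous high-order discretizations of diffusion problems usually include a penalty on the jumps of the solution. The penalty makes the scheme coercive, but it has to be chosen, and it increases the stiffness and the condition number of the system matrix. The original method of Bassi and Rebay (BR1) \cite{BR97} has no such term: it averages the solution and the flux at each interface. This simplicity has made it a common choice for the compressible Navier--Stokes equations, particularly in entropy-stable schemes \cite{Gassner18}. Energy stability, however, only requires a semidefinite operator. It does not guarantee that the steady problem is solvable or that the solution converges at the design rate. In this paper, we determine when the BR1 method is coercive on simplicial meshes and what this implies for its accuracy.

Brezzi et al.\ \cite{Brezzi99} showed that the BR1 matrix can be singular, and the unified analysis of discontinuous Galerkin (DG) methods by Arnold et al.\ \cite{ABCM02} lists the scheme as weakly stable, with a suboptimal error estimate. One-dimensional experiments show a loss of one order for odd degrees \cite{KK05}, and Sherwin et al.\ \cite{Sherwin06} studied the size of the nullspace numerically in two dimensions. Positive results have been obtained by changing the scheme. Any positive penalty restores stability \cite{JS08}. Marazzina \cite{Marazzina08} showed that in two dimensions it is enough to penalize part of the boundary. John, Neilan, and Smears \cite{JNS16} removed the penalty by raising the degree of the discrete gradient, and Cockburn and Dong \cite{CD07} removed the interior penalty from the local discontinuous Galerkin (LDG) method, which uses one-sided traces. For Legendre--Gauss--Lobatto nodes, BR1 is related to an interior penalty method \cite{Manzanero18}. We are not aware of a characterization of the simplicial meshes on which the unmodified method is coercive, or of a proof that such mesh families exist.

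The same question arises for multidimensional summation-by-parts (SBP) operators \cite{Hicken16,DRF18,ChenShu17} coupled by simultaneous approximation terms (SATs). Compact SATs for diffusion were analyzed by Yan, Crean, and Hicken \cite{Yan18}. Worku and Zingg \cite{WZ21} extended that framework to wide stencils and proposed a BR1 type SAT with enlarged coefficients. In their experiments with diagonal-E operators, the unmodified BR1 SAT had the smallest spectral radius of the SATs tested. With other operators it lost functional superconvergence, and they left open whether the discrete functional can be adapted to its extended boundary terms.

This work has three objectives: (1) to find the nullspace of the unmodified BR1 discretization on an arbitrary simplicial mesh, (2) to give a necessary and sufficient condition for uniform coercivity and to identify the degrees for which it can hold, and (3) to derive the consequences for the solution error, the functional error, and the eigenspectrum. The main results are Theorems \ref{thm:coercive} and \ref{thm:class}. They rest on the observation that the highest modes of the solution split off from the rest of the energy and are governed by a graph connection Laplacian, in the sense of \cite{SW12}. Its holonomy is a representation of the group of projectivities of the mesh, a combinatorial invariant introduced by Joswig \cite{Joswig02}.

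Section \ref{sec:notation} fixes the notation, and Sections \ref{sec:model} and \ref{sec:scheme} state the model problem and its discretization. Stability is analyzed in Section \ref{sec:stability} and accuracy in Section \ref{sec:accuracy}. Section \ref{sec:practical} discusses particular meshes and related schemes, and Section \ref{sec:conclusions} gives conclusions.

\section{Notation and definitions}\label{sec:notation}

Let $\Omega\subset\mathbb{R}^d$, $d\ge2$, be a bounded, connected Lipschitz polytope. We consider a shape-regular, quasi-uniform family of conforming meshes $\Th$ of straight-sided simplices $\Omega_k$, with mesh size $h$. Facets are denoted by $\gamma$, the boundary of $\Omega_k$ by $\Gamma_k$, and the union of the interior facets by $\Gamma^I$. The boundary is divided into fixed parts $\Gamma^D$ and $\Gamma^N$, each a union of facets. A \emph{ridge} is a face of dimension $d-2$, i.e., a vertex for $d=2$ and an edge for $d=3$. Its \emph{valence} is the number of elements containing it. The polynomials of total degree at most $p\ge1$ are denoted by $\PP^p$.

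We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on the continuous problem, the reference operator, and the shape-regularity and quasi-uniformity constants. We write $a\simeq b$ if $a\lesssim b\lesssim a$.

The following definition contains the diagonal-norm operators of \cite{Hicken16,DRF18} and the exactly integrated DG method.

\begin{definition}[SBP operator]\label{def:sbp}
A degree $p$ SBP operator on $\Omega_k$ consists of a space $V_k\supset\PP^p$ with inner product $(\cdot,\cdot)_k$, derivative operators $\D=(\D_1,\dots,\D_d)$ on $V_k$, and extrapolation operators $\R_{\gamma k}$ such that
\begin{enumerate}
\item either $V_k$ is the space of grid functions on a set of nodes in $\Omega_k$ that determines polynomials of degree $p$, and $(\cdot,\cdot)_k$ is a positive quadrature of degree at least $2p-1$, or $V_k=\PP^p$ with the $L^2$ inner product;
\item $\D_i$ and $\R_{\gamma k}$ are exact on $\PP^p$;
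\item for all $u,v\in V_k$,
\begin{equation}\label{eq:sbp}
(\D_iu,v)_k+(u,\D_iv)_k=\sum_{\gamma\subset\Gamma_k}n_{i\gamma}\langle\R_{\gamma k}u,\R_{\gamma k}v\rangle_\gamma,
\end{equation}
where $\n_\gamma$ is the outward unit normal and $\langle\cdot,\cdot\rangle_\gamma$ is the $L^2(\gamma)$ inner product or a positive quadrature of degree at least $2p$.
\end{enumerate}
The operator is called \emph{minimal} if $\dim V_k=\dim\PP^p$.
\end{definition}

\begin{assumption}\label{as:op}
Throughout the paper, the operators have the following properties.
\begin{enumerate}
\item[(i)] Polynomial traces: $\R_{\gamma k}V_k\subset\PP^p(\gamma)$.
\item[(ii)] Nullspace consistency \cite{SN19}: $\D v=0$ only if $v$ is constant.
\item[(iii)] Symmetry: the operator on $\Omega_k$ is the affine image of a fixed reference operator, and it does not depend on which of the $(d+1)!$ affine mappings is used.
\end{enumerate}
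\end{assumption}

The assumption holds for the DG method and for every minimal operator based on symmetric quadrature rules. Property (i) holds for every triangular operator with $p+1$ Legendre--Gauss nodes per facet, which includes the three families used in \cite{WZ21}.

We set $V_h=\prod_kV_k$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ denote the inner product and norm obtained by summing over the elements, and we also apply these quadratures to products with continuous functions. The element means of $v\in V_h$ form the piecewise constant function $\bar v$, with $\bar v_k=(v_k,1)_k/|\Omega_k|$. On a facet shared by $\Omega_k$ and $\Omega_j$, the jump is $\jump v=\R_{\gamma k}v_k-\R_{\gamma j}v_j$, and on a boundary facet it is $\R_{\gamma k}v_k$. The usual broken energy norm is
\[
\tn v^2=\|\D v\|^2+h^{-1}\sum_{\gamma\subset\Gamma^I\cup\Gamma^D}\|\jump v\|_\gamma^2 .
\]

Besides standard interpolation, quadrature, and inverse estimates \cite{Ciarlet78,BBF13,SZ90}, we use two known facts about piecewise constant functions $a$. If $\Gamma^\star\subset\partial\Omega$ has positive measure, then \cite{Brenner03}
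\begin{equation}\label{eq:poincare}
\|a\|^2\lesssim h^{-1}\sum_{\gamma\subset\Gamma^I\cup\Gamma^\star}\|\jump a\|_\gamma^2 .
\end{equation}
If $\Gamma^\star=\partial\Omega$ and the right-hand side stays bounded along a sequence with $h\to0$, then a subsequence converges in $L^2(\Omega)$ \cite{DPE10}.

\section{Model problem}\label{sec:model}

We consider the steady diffusion problem
\begin{equation}\label{eq:pde}
-\nabla\cdot(\lambda\nabla\U)=\F\ \text{ in }\Omega,\qquad \U=\U_D\ \text{ on }\Gamma^D,\qquad \n\cdot\lambda\nabla\U=\U_N\ \text{ on }\Gamma^N,
\end{equation}
where $\lambda$ is a smooth, symmetric, uniformly positive definite tensor. Except in Section \ref{sec:stokes}, we assume that $\Gamma^D\ne\emptyset$. As in \cite{WZ21}, the output functional is
\[
\mathcal I(\U)=\int_\Omega\mathcal G\,\U-\int_{\Gamma^D}\psi_D\,\n\cdot\lambda\nabla\U+\int_{\Gamma^N}\psi_N\,\U .
\]
The adjoint solution $\psi$ solves \eqref{eq:pde} with the data $(\mathcal G,\psi_D,\psi_N)$.

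\section{SBP-SAT discretization}\label{sec:scheme}

Given $v\in V_k$ and facet values $\hat v_\gamma\in\PP^p(\gamma)$, the local gradient $\G_k(v,\hat v)\in V_k^d$ is defined by
\begin{equation}\label{eq:Gk}
\begin{aligned}
(\G_k(v,\hat v),\bt)_k&=-(v,\D\cdot\bt)_k+\sum_{\gamma\subset\Gamma_k}\langle\hat v_\gamma,\n_\gamma\cdot\R_{\gamma k}\bt\rangle_\gamma\\
&=(\D v,\bt)_k+\sum_{\gamma\subset\Gamma_k}\langle\hat v_\gamma-\R_{\gamma k}v,\n_\gamma\cdot\R_{\gamma k}\bt\rangle_\gamma
\end{aligned}
\end{equation}
for all $\bt\in V_k^d$. The two forms agree by \eqref{eq:sbp}. The BR1 gradient of $v\in V_h$ is $(\G v)_k=\G_k(v_k,\hat v)$, where
\begin{equation}\label{eq:hat}
\hat v=\tfrac12(\R_{\gamma k}v_k+\R_{\gamma j}v_j)\ \text{ on }\Gamma^I,\qquad \hat v=0\ \text{ on }\Gamma^D,\qquad \hat v=\R_{\gamma k}v_k\ \text{ on }\Gamma^N .
\end{equation}
Dirichlet data enter through the lifting $\Lf g\in V_h^d$, defined by $(\Lf g,\bt)=\langle g,\n\cdot\R\bt\rangle_{\Gamma^D}$. It satisfies $\|\Lf g\|\lesssim h^{-1/2}\|g\|_{\Gamma^D}$. The BR1 discretization of \eqref{eq:pde} is to find $u_h\in V_h$ such that
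\begin{equation}\label{eq:scheme}
(\lambda(\G u_h+\Lf\U_D),\G v)=(\F,v)+\langle\U_N,\R v\rangle_{\Gamma^N}\qquad\forall v\in V_h .
\end{equation}
To recover the flux formulation, let $\bs_h$ be the projection of $\lambda(\G u_h+\Lf\U_D)$ onto $V_h^d$ and take $\bt=\bs_h$ in the second line of \eqref{eq:Gk}. The numerical flux is then the average of $\bs_h$ on $\Gamma^I$ and its trace on $\Gamma^D$. Thus \eqref{eq:scheme} is the method of \cite{BR97}, called the unmodified BR1 SAT in \cite{WZ21}. We evaluate the functional with the same boundary flux,
\begin{equation}\label{eq:Ih}
I_h(u_h)=(\mathcal G,u_h)-\langle\psi_D,\n\cdot\R\bs_h\rangle_{\Gamma^D}+\langle\psi_N,\R u_h\rangle_{\Gamma^N}.
\end{equation}

Two identities follow from \eqref{eq:Gk}. If $z$ and $\bt$ are piecewise polynomials of degree $p$, where $z$ is continuous and $\bt$ has a continuous normal component, then
\begin{align}
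\G z+\Lf z&=\nabla z,\label{eq:conf}\\
(\G v,\bt)&=-(v,\nabla\cdot\bt)+\langle\R v,\n\cdot\bt\rangle_{\Gamma^N}\qquad\forall v\in V_h.\label{eq:div}
\end{align}
The nullspace of the system matrix is $\ker\G$. We define the coercivity constant
\[
\beta_h=\min_{\tn v\neq0}\frac{\|\G v\|^2}{\tn v^2},
\]
and call the discretization \emph{uniformly coercive} if $\inf_h\beta_h>0$.

\section{Stability properties of the discretization}\label{sec:stability}

In this section, we isolate the modes that can destroy coercivity and describe how they are coupled across the mesh.

\subsection{The gradient on a single element}

The relevant modes are those orthogonal to every discrete divergence,
\[
W_k=\{w\in V_k:(w,\D\cdot\bt)_k=0\ \ \forall\bt\in V_k^d\},\qquad W_h=\prod_kW_k .
\]
The divergence maps $[\PP^p]^d$ onto $\PP^{p-1}$, so $W_k$ is orthogonal to $\PP^{p-1}$. For a minimal operator, $W_k$ is exactly the space of orthogonal polynomials of degree $p$. It is known that such a polynomial is determined by its trace on one facet (see, e.g., \cite{CD07}). The SBP property gives a more precise statement for all operators.

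\begin{lemma}\label{lem:trace}
For $w\in W_k$, the number $|w|=|\gamma|^{-1/2}\|\R_{\gamma k}w\|_\gamma$ is the same for all facets $\gamma\subset\Gamma_k$. It defines a norm on $W_k$, and $|w|^2\simeq h^{-d}\|w\|_k^2$.
\end{lemma}

\begin{proof}
Since $(w,\D_iw)_k=0$, identity \eqref{eq:sbp} gives $\sum_\gamma\|\R_{\gamma k}w\|_\gamma^2\,\n_\gamma=0$. Up to a factor, the only linear relation among the normals of a simplex is $\sum_\gamma|\gamma|\n_\gamma=0$. This proves the first claim. If $|w|=0$, then \eqref{eq:sbp} gives $(\D_iw,v)_k=-(w,\D_iv)_k=0$ for all $v$. Hence $w$ is constant, and it vanishes because it is orthogonal to constants. The norm equivalence follows by scaling.
\end{proof}

We write $v=v^\flat+v^\sharp$, where $v^\sharp$ is the orthogonal projection of $v$ onto $W_k$ on each element. The functions $v$ and $v^\flat$ have the same means.

\begin{lemma}\label{lem:local}
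For all $v\in V_k$ and $\hat v_\gamma\in\PP^p(\gamma)$,
\[
\|\G_k(v,\hat v)\|_k^2\simeq h^{-2}\|v^\flat-\bar v\|_k^2+h^{-1}\sum_{\gamma\subset\Gamma_k}\|\hat v_\gamma-\bar v\|_\gamma^2 .
\]
\end{lemma}

\begin{proof}
The local gradient obeys the chain rule under affine mappings. By scaling and finite dimensionality, it suffices to show that the two sides vanish on the same pairs. The right-hand side vanishes exactly on the pairs $(c+w,c)$ with $c$ constant and $w\in W_k$, and \eqref{eq:Gk} shows that $\G_k(c+w,c)=0$.

Conversely, let $\G_k(v,\hat v)=0$, and let $q$ be the orthogonal projection of $v$ onto $\PP^{p-1}$. We use the test fields familiar from Brezzi--Douglas--Marini elements \cite{BBF13}. Exactness of the quadratures and integration by parts give
\begin{equation}\label{eq:test}
\int_{\Omega_k}\nabla q\cdot\bt+\sum_{\gamma\subset\Gamma_k}\int_\gamma(\hat v_\gamma-q)\,\n_\gamma\cdot\bt=0\qquad\forall\bt\in[\PP^p]^d .
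\end{equation}
Let $\xi_0,\dots,\xi_d$ be the barycentric coordinates and $\bm t_{ab}$ the vector from vertex $a$ to vertex $b$. The field $\bt=\sum_{a<b}\xi_a\xi_b(\bm t_{ab}\cdot\nabla q)\bm t_{ab}$ has degree at most $p$ and zero normal trace. Inserting it in \eqref{eq:test} shows that $q$ is a constant $c$.

Each Lagrange node of degree $p$ lies on at most $d$ facets, whose normals are independent. We can therefore choose the nodal values of $\bt$ so that $\n_\gamma\cdot\bt=\hat v_\gamma-c$ on every facet. Then \eqref{eq:test} gives $\hat v=c$. Finally, $\G_k(v-c,0)=0$ means that $v-c\in W_k$.
\end{proof}

\subsection{Decomposition of the energy}

For $w\in W_h$, with $\hat w$ given by \eqref{eq:hat}, let
\[
\E(w)=h^{-1}\sum_{\gamma\subset\Gamma^I\cup\Gamma^N}\|\hat w\|_\gamma^2 .
\]

\begin{theorem}\label{thm:split}
For all $v\in V_h$,
\begin{equation}\label{eq:split}
\|\G v\|^2\simeq\tn{v^\flat}^2+\E(v^\sharp),\qquad \tn v^2\simeq\tn{v^\flat}^2+h^{-2}\|v^\sharp\|^2 .
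\end{equation}
\end{theorem}

\begin{proof}
For $z\in V_h$, nullspace consistency and scaling give $\|\D z\|_k\simeq h^{-1}\|z-\bar z\|_k$ and
\begin{equation}\label{eq:inv}
\|\R_{\gamma k}z_k-\bar z_k\|_\gamma\lesssim h^{-1/2}\|z-\bar z\|_k .
\end{equation}
Consequently,
\begin{equation}\label{eq:tn}
\tn z^2\simeq h^{-2}\|z-\bar z\|^2+\tn{\bar z}^2 .
\end{equation}
The second relation in \eqref{eq:split} follows because $\|v-\bar v\|^2=\|v^\flat-\bar v\|^2+\|v^\sharp\|^2$.

For the first relation, set $w=v^\sharp$ and $X=h^{-2}\|v^\flat-\bar v\|^2$. Lemma \ref{lem:local} gives
\[
\|\G v\|^2\simeq X+Z(v),\qquad Z(v)=h^{-1}\sum_k\sum_{\gamma\subset\Gamma_k}\|\hat v-\bar v_k\|_\gamma^2 .
\]
By \eqref{eq:inv}, replacing $v$ with $\bar v+w$ changes $Z^{1/2}$ by at most $CX^{1/2}$. Hence $\|\G v\|^2\simeq X+Z(\bar v+w)$. The two contributions of an interior facet to $hZ(\bar v+w)$ add up to
\begin{equation}\label{eq:par}
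\|\hat w-\tfrac12\jump{\bar v}\|_\gamma^2+\|\hat w+\tfrac12\jump{\bar v}\|_\gamma^2=2\|\hat w\|_\gamma^2+\tfrac12\|\jump{\bar v}\|_\gamma^2 .
\end{equation}
A Dirichlet facet contributes $\|\jump{\bar v}\|_\gamma^2$, and a Neumann facet contributes $\|\hat w\|_\gamma^2$. Thus $Z(\bar v+w)\simeq\tn{\bar v}^2+\E(w)$, and \eqref{eq:tn} with $z=v^\flat$ completes the proof.
\end{proof}

The scheme therefore controls $v^\flat$ as well as a penalized scheme does, on every mesh. It remains to understand $\E$.

\subsection{Nullspace}

Let $\Omega_k$ and $\Omega_j$ share a facet $\gamma$, and let $\phi_{jk}:\Omega_k\to\Omega_j$ be the affine bijection that fixes $\gamma$ pointwise. We define the transport operator
\[
\T_{jk}w=-w\circ\phi_{jk}^{-1}.
\]
By Assumption \ref{as:op}(iii), it maps $W_k$ onto $W_j$ and satisfies $\R_{\gamma j}\T_{jk}w=-\R_{\gamma k}w$. In particular, it preserves $|\cdot|$, and $\T_{kj}=\T_{jk}^{-1}$. For $w\in W_h$, put
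\[
\delta_\gamma(w)=|w_j-\T_{jk}w_k|\ \text{ on }\Gamma^I,\qquad \delta_\gamma(w)=|w_k|\ \text{ on }\Gamma^N .
\]
On an interior facet, $\hat w=\frac12\R_{\gamma j}(w_j-\T_{jk}w_k)$. Lemma \ref{lem:trace} therefore gives $\E(w)\simeq h^{d-2}\sum_\gamma\delta_\gamma(w)^2$. By Theorem \ref{thm:split}, $\beta_h\simeq1$ if $W_h=\{0\}$, and otherwise
\begin{equation}\label{eq:graph}
\beta_h\simeq\min_{0\ne w\in W_h}\frac{h^2\E(w)}{\|w\|^2}\simeq\min_{0\ne w\in W_h}\frac{\sum_{\gamma\subset\Gamma^I\cup\Gamma^N}\delta_\gamma(w)^2}{\sum_k|w_k|^2}\lesssim1 .
\end{equation}
The last minimum does not depend on the positions of the vertices.

A \emph{path} is a sequence of elements in which consecutive elements share a facet. Composing the mappings $\phi$ along a closed path of $m$ steps from $\Omega_k$ gives an affine bijection $\pi$ of $\Omega_k$, which we identify with a permutation in $S_{d+1}$. Each $\phi_{jk}$ reverses orientation, since the two elements lie on opposite sides of $\gamma$. Hence $\sgn\pi=(-1)^m$, and the transport around the path is
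\begin{equation}\label{eq:hol}
w\mapsto\sgn(\pi)\,w\circ\pi^{-1}.
\end{equation}

\begin{definition}[Group of projectivities \cite{Joswig02}]
Let $\N\subset\Th$ be a set of elements that contains $\Omega_k$ and is connected by paths. The group $\Pi_k(\N)\subset S_{d+1}$ consists of the permutations produced by the closed paths in $\N$ that start at $\Omega_k$.
\end{definition}

For a subgroup $\Pi\subset S_{d+1}$, let
\[
W_k[\Pi]=\{w\in W_k:\ w\circ\pi=\sgn(\pi)\,w\ \ \forall\pi\in\Pi\}.
\]
We call $w$ \emph{parallel} on $\N$ if $w_j=\T_{ji}w_i$ for all neighbors $\Omega_i,\Omega_j\in\N$. A parallel field is determined by $w_k$, and $|w_j|$ is constant on $\N$. By \eqref{eq:hol}, a given $w_k$ extends to a parallel field if and only if $w_k\in W_k[\Pi_k(\N)]$.

\begin{theorem}\label{thm:null}
If $\Gamma^N=\emptyset$, the nullspace of the BR1 system matrix consists of the fields $w\in W_h$ that are parallel on $\Th$, and it is isomorphic to $W_k[\Pi_k(\Th)]$ for any $k$. If $\Gamma^N\ne\emptyset$, the matrix is nonsingular.
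\end{theorem}

\begin{proof}
By Theorem \ref{thm:split}, $\G v=0$ if and only if $v^\flat=0$ and all $\delta_\gamma(v^\sharp)$ vanish. This means that $v$ belongs to $W_h$, is parallel, and vanishes on every element with a Neumann facet. Since $\Th$ is connected by paths, both claims follow.
\end{proof}

Thus a condition on part of the boundary removes all null modes, in agreement with the result of \cite{Marazzina08} on boundary penalties.

\subsection{Uniform coercivity}

Let $\dist(j,k)$ be the number of steps in a shortest path from $\Omega_j$ to $\Omega_k$, and let $\N_k(r)=\{\Omega_j:\dist(j,k)\le r\}$.

\begin{definition}
The patch $\N_k(r)$ is \emph{rigid} if one of its elements has a Neumann facet or if $W_k[\Pi_k(\N_k(r))]=\{0\}$. The \emph{rigidity radius} $\rho_h$ is the least integer $r\ge1$ for which all patches $\N_k(r)$ are rigid. If there is no such integer, $\rho_h=\infty$.
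\end{definition}

\begin{theorem}\label{thm:coercive}
The coercivity constant satisfies
\begin{equation}\label{eq:two}
\rho_h^{-(d+1)}\lesssim\beta_h\lesssim\rho_h^{-2}.
\end{equation}
In particular, the BR1 discretization is uniformly coercive if and only if $\rho_h$ is bounded. If $\Gamma^N\ne\emptyset$, then also $\beta_h\gtrsim h^2$.
\end{theorem}

\begin{proof}
If $W_h=\{0\}$, then $\rho_h=1$ and $\beta_h\simeq1$. If $\rho_h=\infty$, there is a nonzero parallel field on $\Th$ and no Neumann facet, so $\beta_h=0$. In the remaining cases we use \eqref{eq:graph}.

Two points of $\Omega$ can be joined by a curve in $\Omega$ whose length is comparable to their distance, and a curve between centroids can be perturbed to avoid all ridges. Hence $h\dist(j,k)$ is comparable to the distance between the centroids of $\Omega_j$ and $\Omega_k$. It follows that $\rho_h\lesssim h^{-1}$ and, by comparing volumes, that
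\begin{equation}\label{eq:count}
\#\N_k(r)\simeq r^d\qquad\text{for }1\le r\le\rho_h .
\end{equation}

For the lower bound, let $r=\rho_h$ and $w\in W_h$. We claim that
\begin{equation}\label{eq:claim}
|w_k|^2\lesssim r\sum_{\gamma\text{ in }\N_k(r)}\delta_\gamma(w)^2
\end{equation}
for every $k$. If the patch has a Neumann facet, we follow a shortest path to it. Since transport is an isometry, $|w_k|$ is bounded by a sum of at most $r+1$ distinct terms $\delta_\gamma(w)$, and \eqref{eq:claim} follows from the Cauchy--Schwarz inequality.

Otherwise, choose a spanning tree of the patch made of shortest paths from $\Omega_k$. The group $\Pi_k(\N_k(r))$ is generated by the closed paths that go out along the tree, cross one more facet, and return along the tree. Each has at most $2r+1$ steps and crosses no facet more than twice. Let $\Sigma\subset S_{d+1}$ be the set of their permutations, and keep one path for each $\pi\in\Sigma$. Rigidity means that
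\[
z\mapsto\sum_{\pi\in\Sigma}|z-\sgn(\pi)\,z\circ\pi^{-1}|
\]
is a norm on $W_k$. On the reference element only finitely many sets $\Sigma$ can occur, so this norm is bounded below by $c|z|$ with $c>0$ independent of the mesh. For $z=w_k$, each summand is at most the sum of $\delta_\gamma(w)$ along the corresponding path. This proves \eqref{eq:claim}. By \eqref{eq:count}, each facet belongs to $O(r^d)$ patches, and summing \eqref{eq:claim} over $k$ gives $\beta_h\gtrsim r^{-(d+1)}$.

For the upper bound, we may assume that $r=\rho_h-1\ge2$. Some patch $\N_k(r)$ is not rigid. It has no Neumann facet and carries a parallel field with $|w_j|=1$. Let $z_j=(r-\dist(j,k))w_j$ on the patch and $z_j=0$ elsewhere. Then $\delta_\gamma(z)\le1$ on facets between elements of the patch, and $\delta_\gamma(z)=0$ on all other facets. Moreover, $|z_j|\ge r/2$ on $\N_k(r/2)$. By \eqref{eq:count}, the quotient in \eqref{eq:graph} is $O(r^d/r^{d+2})$.

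Finally, let $\Gamma^N\ne\emptyset$. The piecewise constant function $a_k=|w_k|$ satisfies $|\jump a|\le\delta_\gamma(w)$ on $\Gamma^I\cup\Gamma^N$. Inequality \eqref{eq:poincare} with $\Gamma^\star=\Gamma^N$ gives $\|w\|^2\lesssim\E(w)$, and hence $\beta_h\gtrsim h^2$.
\end{proof}

\subsection{Classification of operators and degrees}

The group of projectivities can be read off from the valences, as observed in \cite{Joswig02}. The closed path around an interior ridge of valence $m$ fixes the $d-1$ vertices of the ridge and has sign $(-1)^m$. If $m$ is odd, it therefore exchanges the two remaining vertices of the element, which span the edge opposite to the ridge.

\begin{definition}
An element is \emph{odd} if the edges opposite to its interior ridges of odd valence connect all of its vertices.
\end{definition}

A triangle is odd if two of its vertices are interior and have odd valence. A tetrahedron is odd if it has three interior edges of odd valence that do not all meet at one vertex.

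\begin{theorem}\label{thm:class}
Every operator satisfying Assumption \ref{as:op} is of exactly one of the following types.
\begin{enumerate}
\item[(A)] $W_k=\{0\}$. The BR1 discretization is uniformly coercive on every mesh family.
\item[(B)] $W_k\ne\{0\}$ and $W_k[S_{d+1}]=\{0\}$. The discretization is uniformly coercive if every element lies within a bounded number of steps of an odd element. Such mesh families exist on every domain $\Omega$.
\item[(C)] $W_k[S_{d+1}]\ne\{0\}$. If $\Gamma^N=\emptyset$, the system matrix is singular on every mesh. If $\Gamma^N\neq\emptyset$, then $\beta_h\simeq h^2$ on every mesh family.
\end{enumerate}
Let $p_d=d(d+1)/2$. A minimal operator, and in particular the DG method, is of type (B) if $p<p_d$ or $p=p_d+1$, and of type (C) otherwise. Thus the degrees of type (B) are
\[
p\in\{1,2,4\}\ \text{ on triangles},\qquad p\in\{1,2,3,4,5,7\}\ \text{ on tetrahedra}.
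\]
\end{theorem}

\begin{proof}
Case (A) follows from Theorem \ref{thm:split}. In case (C), $W_k[\Pi]\supset W_k[S_{d+1}]\ne\{0\}$ for every $\Pi$, so Theorem \ref{thm:null} gives the first claim. If $\Gamma^N\ne\emptyset$, a patch is rigid only if it reaches $\Gamma^N$. Hence $\rho_h\simeq h^{-1}$, and Theorem \ref{thm:coercive} gives $\beta_h\simeq h^2$.

In case (B), a patch is rigid if its group is $S_{d+1}$. The transpositions along the edges of a connected graph generate the symmetric group of its vertices. Therefore the paths around the ridges of an odd element generate $S_{d+1}$. Their lengths are bounded by shape regularity, and moving the starting point along a path only conjugates the group. Thus $\rho_h$ is bounded, and Theorem \ref{thm:coercive} applies.

To construct such meshes, take an element $[x_0,\dots,x_d]$ of any mesh and split it at its centroid $c$ into simplices $K_0,\dots,K_d$, where $K_i$ omits $x_i$. Split $K_0$ and $K_1$ again at their centroids $c_0$ and $c_1$. In the element $[c_0,c,x_2,\dots,x_d]$, every ridge containing $c_0$ has valence 3, and the opposite edges connect all vertices other than $c_0$. The ridge opposite to the edge $[c_0,x_2]$ lies in $K_2$, in two children of $K_0$, and in two children of $K_1$, so its valence is 5. This element is odd. Applying the construction to every element preserves conformity, shape regularity, and quasi-uniformity.

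Now let the operator be minimal. Then $\PP^p=\PP^{p-1}\oplus W_k$, with $W_k\ne\{0\}$, and both summands are invariant under $S_{d+1}$. Identify $\PP^p$ with the homogeneous polynomials of degree $p$ in $\xi_0,\dots,\xi_d$. The alternating ones are the products of $\prod_{a<b}(\xi_a-\xi_b)$, which has degree $p_d$, with a symmetric polynomial. Their dimension is the number of partitions of $p-p_d$ into parts of size at most $d+1$. The corresponding number for $p-1$ counts those partitions of $p-p_d$ that have a part equal to 1. Subtracting, we find
\[
\dim W_k[S_{d+1}]=\#\{\text{partitions of }p-p_d\text{ into parts from }\{2,\dots,d+1\}\}.
\]
Since $d\ge2$, the parts 2 and 3 are available. This number is therefore zero exactly when $p-p_d<0$ or $p-p_d=1$.
\end{proof}

\begin{remark}
The first null mode of type (C) is easy to check directly. Number the vertices of each triangle counterclockwise and set $w=(\xi_0-\xi_1)(\xi_1-\xi_2)(\xi_2-\xi_0)$. This cubic is orthogonal to $\PP^2$, and its two traces on any interior edge are opposite. Hence $\G w=0$ on every triangulation when $\Gamma^N=\emptyset$. If $(\F,w)\ne0$, then \eqref{eq:scheme} has no solution, and the solution of the energy-stable unsteady scheme grows linearly in time.
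\end{remark}

Table \ref{tab:dim} lists all the possibilities for triangles up to degree eight. It follows from $\dim W_k[\Pi]=|\Pi|^{-1}\sum_{\pi\in\Pi}\sgn(\pi)\operatorname{tr}\pi$, where the trace on $W_k$ is the number of barycentric monomials of degree $p$ fixed by $\pi$ minus the number of degree $p-1$.

\begin{table}[ht]
\centering
\caption{Dimension of $W_k[\Pi]$ for minimal operators on triangles. For $\Pi=\Pi_k(\Th)$ and $\Gamma^N=\emptyset$, this is the nullity of the system matrix.}\label{tab:dim}
\begin{tabular}{lcccccccc}
\toprule
$p$&1&2&3&4&5&6&7&8\\
\midrule
$|\Pi|=1$&2&3&4&5&6&7&8&9\\
$|\Pi|=2$&1&1&2&2&3&3&4&4\\
$|\Pi|=3$&0&1&2&1&2&3&2&3\\
$|\Pi|=6$&0&0&1&0&1&1&1&1\\
\bottomrule
\end{tabular}
\end{table}

\section{Accuracy properties of the discretization}\label{sec:accuracy}

The accuracy of the scheme is controlled by the length
\[
\ell_h=h\,\beta_h^{-1/2}.
\]
By Theorem \ref{thm:coercive}, $h\rho_h\lesssim\ell_h\lesssim h\rho_h^{(d+1)/2}$, and $\ell_h\lesssim1$ if $\Gamma^N\ne\emptyset$. Theorem \ref{thm:split}, \eqref{eq:poincare}, and \eqref{eq:tn} give
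\begin{equation}\label{eq:pf}
\|\bar v\|\lesssim\tn{\bar v}\lesssim\|\G v\|,\qquad\|v-\bar v\|\lesssim\ell_h\|\G v\| .
\end{equation}

\subsection{Solution and functional accuracy}

With \eqref{eq:pf} in hand, error estimates follow from the classical duality and numerical integration arguments \cite{Ciarlet78,Hartmann07}.

\begin{theorem}\label{thm:error}
Let $\beta_h>0$ and $\U,\psi\in\mathcal C^{2p+2}(\overline\Omega)$. Then
\[
\|\nabla\U-\G u_h-\Lf\U_D\|\lesssim(1+\ell_h)h^p,\qquad|\mathcal I(\U)-I_h(u_h)|\lesssim(1+\ell_h)^2h^{2p}.
\]
Suppose also that \eqref{eq:pde} with homogeneous boundary data maps sources in $L^2(\Omega)$ boundedly to solutions in $H^2(\Omega)$. Then
\[
\|\U-u_h\|\lesssim\ell_h(1+\ell_h)h^p .
\]
In particular, if $\rho_h$ is bounded, the three errors are of order $h^p$, $h^{2p}$, and $h^{p+1}$.
\end{theorem}

\begin{proof}
Let $u_I$, $\psi_I$, and $\bs_I$ be the continuous degree $p$ Lagrange interpolants of $\U$, $\psi$, and $\lambda\nabla\U$. Their derivatives of all orders are bounded on each element, uniformly in $h$. Set $\eta=\U-u_I$, $\zeta=\psi-\psi_I$, and $e=u_h-u_I$. By \eqref{eq:conf},
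\begin{equation}\label{eq:lift}
\G u_I+\Lf\U_D=\nabla u_I+\Lf\eta,\qquad\|\Lf\eta\|\lesssim h^{p+1/2},
\end{equation}
and the same holds for $\psi_I$ and $\zeta$. We define the primal residual and rewrite it using \eqref{eq:div},
\begin{align*}
r_u(v)&=(\F,v)+\langle\U_N,\R v\rangle_{\Gamma^N}-(\lambda(\nabla u_I+\Lf\eta),\G v)\\
&=(\F+\nabla\cdot\bs_I,v)+\langle\U_N-\n\cdot\bs_I,\R v\rangle_{\Gamma^N}+(\bs_I-\lambda(\nabla u_I+\Lf\eta),\G v).
\end{align*}
Interpolation estimates, the bound $\|\R v\|_{\Gamma^N}\lesssim h^{-1/2}\|v\|$, and \eqref{eq:pf} give
\begin{equation}\label{eq:res}
|r_u(v)|\lesssim h^p(\|v\|+\|\G v\|)\lesssim(1+\ell_h)h^p\|\G v\| .
\end{equation}
The adjoint residual $r_\psi$ is defined in the same way and obeys the same bound. Since $(\lambda\G e,\G v)=r_u(v)$, we obtain
\begin{equation}\label{eq:Ge}
\|\G e\|\lesssim(1+\ell_h)h^p .
\end{equation}
Together with \eqref{eq:lift}, this proves the first estimate.

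For the functional, introduce
\begin{align*}
K(a,b)={}&(\mathcal G,a)+\langle\psi_N,\R a\rangle_{\Gamma^N}+(\F,b)+\langle\U_N,\R b\rangle_{\Gamma^N}\\
&-(\lambda(\G a+\Lf\U_D),\G b+\Lf\psi_D).
\end{align*}
Equations \eqref{eq:scheme} and \eqref{eq:Ih} give $I_h(u_h)=K(u_h,\psi_I)=K(u_I,\psi_I)+r_\psi(e)$. The last term is $O((1+\ell_h)^2h^{2p})$ by \eqref{eq:res} and \eqref{eq:Ge}. To evaluate $K(u_I,\psi_I)$, we insert \eqref{eq:lift}. The product of the two liftings is $O(h^{2p+1})$, and
\[
(\lambda\nabla u_I,\Lf\zeta)=(\bs_I,\Lf\zeta)+O(h^{2p+1/2})=\langle\zeta,\n\cdot\lambda\nabla\U\rangle_{\Gamma^D}+O(h^{2p+1/2}).
\]
The term containing $\Lf\eta$ is treated in the same way. Replacing the quadratures by integrals introduces an error $O(h^{2p})$. Green's formula for $\U$ and for $\psi$ gives
\begin{align*}
\int_\Omega\F\psi_I+\int_{\Gamma^N}\U_N\psi_I-\int_{\Gamma^D}\zeta\,\n\cdot\lambda\nabla\U&=\int_\Omega\lambda\nabla\U\cdot\nabla\psi_I-\int_{\Gamma^D}\psi_D\,\n\cdot\lambda\nabla\U,\\
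\int_\Omega\mathcal Gu_I+\int_{\Gamma^N}\psi_Nu_I-\int_{\Gamma^D}\eta\,\n\cdot\lambda\nabla\psi&=\int_\Omega\mathcal G\,\U+\int_{\Gamma^N}\psi_N\,\U-\int_\Omega\lambda\nabla\eta\cdot\nabla\psi .
\end{align*}
Adding these identities and subtracting $\int_\Omega\lambda\nabla u_I\cdot\nabla\psi_I$, we find
\[
K(u_I,\psi_I)=\mathcal I(\U)-\int_\Omega\lambda\nabla\eta\cdot\nabla\zeta+O(h^{2p})=\mathcal I(\U)+O(h^{2p}),
\]
which proves the second estimate.

For the solution error, \eqref{eq:pf} and \eqref{eq:Ge} bound $e-\bar e$ as required. Let $z$ solve \eqref{eq:pde} with source $\bar e$ and homogeneous boundary data. Let $z_I$ be its piecewise linear Scott--Zhang interpolant, which vanishes on $\Gamma^D$, and let $\bt$ be the lowest-order Raviart--Thomas interpolant of $\lambda\nabla z$. Then $\nabla\cdot\bt=-\bar e$, $\n\cdot\bt=0$ on $\Gamma^N$, and
\[
h^{-1}\|\bt-\lambda\nabla z_I\|+\|z_I\|_{H^1(\Omega)}+\|\nabla z_I\|_{L^2(\partial\Omega)}\lesssim\|z\|_{H^2(\Omega)}\lesssim\|\bar e\| .
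\]
For the first term, one freezes $\lambda$ on each element and uses the equivalence of the quadrature and $L^2$ norms on polynomials. By \eqref{eq:div},
\[
\|\bar e\|^2=(\G e,\bt)=(\G e,\bt-\lambda\nabla z_I)+r_u(z_I).
\]
The first term on the right is $O((1+\ell_h)h^{p+1})\|\bar e\|$.

In $r_u(z_I)$, the lifting term is $O(h^{p+1})\|\bar e\|$, because $\nabla z_I$ has norm $O(h^{1/2})\|\bar e\|$ on the elements with a boundary facet. The quadratures are exact for degree $p$ and $z_I$ is piecewise linear, so replacing them by integrals in the other terms also costs $O(h^{p+1})\|\bar e\|$. These integrals add up to
\[
\int_\Omega\lambda\nabla\eta\cdot\nabla z_I=\int_\Omega\lambda\nabla\eta\cdot\nabla(z_I-z)+\int_\Omega\eta\,\bar e+\int_{\Gamma^D}\eta\,\n\cdot\lambda\nabla z=O(h^{p+1})\|\bar e\| .
\]
Thus $\|\bar e\|\lesssim(1+\ell_h)h^{p+1}$. Since $h\lesssim\ell_h$, the proof is complete.
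\end{proof}

\begin{remark}
If $\Gamma^N\ne\emptyset$, the functional \eqref{eq:Ih} converges at the rate $2p$ for every degree and every mesh family. Hence the extended boundary SATs discussed in \cite{WZ21} do not obstruct superconvergence, provided that the functional uses the boundary flux of the scheme.
\end{remark}

\subsection{Loss of one order}

We now show that the solution can lose a full order when $\rho_h$ is unbounded. Let $\Omega=(0,1)^2$, $\Gamma^N=\{x=1\}$, and $\lambda=I$. Fix $\theta\in(0,1)$, let $1/\varepsilon$ be an integer, and place grid lines at $j\varepsilon$ and $(j+\theta)\varepsilon$ in both directions. Cut each rectangle along the diagonal through its corner in $\varepsilon\mathbb Z^2$, so that $h\simeq\varepsilon$. Meshes with periodically varying widths were used for a similar purpose in \cite{GR09}. For $\theta=1/2$, we obtain the uniform Union Jack mesh.

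\begin{theorem}\label{thm:sharp}
Let either $\theta\ne1/2$ and $p\ge1$, or $\theta=1/2$ and $p\ge4$ be even. Then there is a solution $\U\in\mathcal C^\infty(\overline\Omega)$ for which the exactly integrated BR1 method satisfies $\|\U-u_h\|\simeq h^p$ for all small $h$.
\end{theorem}

\begin{proof}
The upper bound follows from \eqref{eq:pf} and \eqref{eq:Ge}, since $\ell_h\lesssim1$. For the lower bound, we construct a parallel field that is excited by the source term.

Take $(a,b)=(p,0)$ in the first case and $(a,b)=(p-1,1)$ in the second. On the triangle $K=\{0<t<s<1\}$, let $\omega_0\ne0$ be the component of $s^at^b-s^bt^a$ orthogonal to $\PP^{p-1}$. Extend it to the unit square by $\omega_0(t,s)=-\omega_0(s,t)$. Let $\varphi$ be the continuous, 1-periodic function that is linear on $[0,\theta]$ and $[\theta,1]$, with $\varphi(0)=0$ and $\varphi(\theta)=1$. Define
\[
\omega(X,Y)=\sgn(\varphi'(X)\varphi'(Y))\,\omega_0(\varphi(X),\varphi(Y)),\qquad w(x,y)=\omega(x/\varepsilon,y/\varepsilon).
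\]
Then $w\in W_h$ and $\hat w=0$ on $\Gamma^I$. Let $m_{ij}=\int_{(0,1)^2}\omega X^iY^j$. Changing variables on the four rectangles of the period cell and using orthogonality to $\PP^{p-1}$, we obtain
\[
m_{ab}=\kappa_a\kappa_b\int_K\omega_0^2\ne0,\qquad\kappa_i=\theta^{i+1}+(\theta-1)^{i+1}.
\]
Hence $M=\sum_{i+j=p}m_{ij}\partial_x^i\partial_y^j/(i!\,j!)$ is a nonzero operator. Taylor expansion on each period cell gives
\[
\int_\Omega\F w=-\varepsilon^p\int_\Omega M\Delta\U+O(\varepsilon^{p+1}).
\]
Choose $\U=\alpha_1(x)\alpha_2(y)$, with smooth factors that vanish on $[1/2,1]$. The numbers $\int_0^1\alpha_l^{(i)}$, $0\le i\le p+2$, can be prescribed arbitrarily, since they equal $-\alpha_l^{(i-1)}(0)$ for $i\ge1$. We choose them to select one nonzero coefficient of $M\Delta$. Then $|\int_\Omega\F w|\gtrsim h^p$.

All data vanish for $x\ge1/2$, so $A=\|u_h\|_{L^2(\{x>1/2\})}\le\|\U-u_h\|$. Let $\chi$ and $\vartheta$ be piecewise constant functions obtained by sampling fixed Lipschitz cutoffs at the centroids. The first cutoff decreases from 1 to 0 on $0.7\le x\le0.8$, and the second increases from 0 to 1 on $0.55\le x\le0.6$. The field $\chi w$ belongs to $W_h$, and its facet values \eqref{eq:hat} are $O(h)$ and vanish away from the first strip. Thus $\|\G(\chi w)\|\lesssim1$, and $\vartheta=1$ on the support of $\G(\chi w)$. Testing \eqref{eq:scheme} with $\chi w$ gives
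\begin{equation}\label{eq:low}
h^p\lesssim\Big|\int_\Omega\F w\Big|=|(\G u_h,\G(\chi w))|\lesssim\|\vartheta\G u_h\| .
\end{equation}
Testing with $\vartheta^2u_h$ gives $(\G u_h,\G(\vartheta^2u_h))=0$. By \eqref{eq:Gk},
\[
\|\G(\vartheta^2u_h)-\vartheta_k^2\G u_h\|_k\lesssim h^{-1}\sum_j|\vartheta_j^2-\vartheta_k^2|\,\|u_h\|_j\lesssim(\vartheta_k+h)\sum_j\|u_h\|_j,
\]
where $j$ runs over the neighbors of $\Omega_k$. The left-hand side vanishes away from the second strip. Using the inverse estimate for $h\G u_h$, we obtain $\|\vartheta\G u_h\|^2\lesssim A\|\vartheta\G u_h\|+A^2$. Hence $\|\vartheta\G u_h\|\lesssim A$, and \eqref{eq:low} completes the proof.
\end{proof}

The optimal convergence observed for even degrees on uniform one-dimensional grids therefore does not extend to all uniform triangulations.

\subsection{Eigenspectra}

Let $\Gamma^N=\emptyset$. Denote the Dirichlet eigenvalues of $-\nabla\cdot(\lambda\nabla)$ by $\mu_1\le\mu_2\le\cdots$, and the eigenvalues of $(\lambda\G u,\G v)=\mu\,(u,v)$ by $\mu_{1,h}\le\mu_{2,h}\le\cdots$. The nonzero $\mu_{j,h}$ are also the squared frequencies of the central-flux discretization of the acoustic wave equation.

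\begin{theorem}\label{thm:eig}
As $h\to0$, we have $\mu_{j,h}\to\mu_j$ for every $j$ if and only if $\ell_h\to0$. In particular, there are no spurious eigenvalues if $\rho_h$ is bounded, and the spectrum is polluted if $\rho_h\gtrsim h^{-1}$.
\end{theorem}

\begin{proof}
For $\phi\in\mathcal C_c^\infty(\Omega)$, the Lagrange interpolant satisfies $\G\phi_I=\nabla\phi_I$. On a fixed finite-dimensional space of such functions, both discrete forms converge to the continuous ones. The min-max principle gives $\limsup\mu_{j,h}\le\mu_j$.

Suppose that $\ell_h\to0$, and let $\|\G v_h\|$ be bounded. By \eqref{eq:pf} and discrete compactness, $\|v_h-\bar v_h\|\to0$ and, along a subsequence, $\bar v_h\to v$ in $L^2(\Omega)$. For $\bt\in\mathcal C^\infty(\overline\Omega)^d$, applying \eqref{eq:div} to its Lagrange interpolant and passing to the limit yields
\[
\Big|\int_\Omega v\,\nabla\cdot\bt\Big|^2\le\liminf\,(\lambda\G v_h,\G v_h)\int_\Omega\lambda^{-1}\bt\cdot\bt .
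\]
Hence $v\in H_0^1(\Omega)$ and $\int_\Omega\lambda\nabla v\cdot\nabla v\le\liminf(\lambda\G v_h,\G v_h)$. Apply this to linear combinations of the first $j$ orthonormal discrete eigenvectors. Their limits are orthonormal, so the min-max principle gives $\mu_j\le\liminf\mu_{j,h}$.

Suppose instead that $\ell_h\ge c>0$ along a sequence. By \eqref{eq:graph} and Theorem \ref{thm:split}, there are $w_h\in W_h$ with $\|w_h\|=1$ and $(\lambda\G w_h,\G w_h)\le C_0$. Since $w_h$ has zero mean on every element, $(w_h,\phi_I)\to0$ for $\phi\in\mathcal C_c^\infty(\Omega)$. For the same reason, with $\bt_I$ the interpolant of $\lambda\nabla\phi$,
\[
(\lambda\G\phi_I,\G w_h)=-(w_h,\nabla\cdot\bt_I)+o(1)\to0 .
\]
Choose $j$ with $C_0\le\mu_j<\mu_{j+1}$, and add $w_h$ to the $j$-dimensional spaces used in the first paragraph. Both forms are asymptotically block diagonal on the enlarged spaces, so $\limsup\mu_{j+1,h}\le\mu_j<\mu_{j+1}$.
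\end{proof}

\section{Practical issues}\label{sec:practical}

In this section, we apply the criterion to common meshes and to related discretizations.

\subsection{Choice of mesh}

Assume that the operator is of type (B). If the vertices of a patch can be colored with $d+1$ colors so that adjacent vertices differ, then every $\phi_{jk}$ preserves colors and the group of the patch is trivial. This happens inside each coarse element of a uniformly refined triangulation. Such a family has $\rho_h\gtrsim h^{-1}$, however irregular the coarse mesh is. It is not uniformly coercive, and its Dirichlet spectrum is polluted.

A small change of connectivity reverses this. In a square grid with parallel diagonals, flipping one interior diagonal produces four vertices with valences $5,7,5,7$, and hence two odd triangles. One flip in each block of fixed size gives uniform coercivity without moving a vertex. If the diagonals are instead chosen by independent fair coin tosses, each $3\times3$ block shows this pattern with probability at least $2^{-9}$. An array of $m^2$ disjoint blocks misses it with probability at most $(1-2^{-9})^{m^2}$. A union bound and the Borel--Cantelli lemma show that, almost surely for small $h$,
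\[
\rho_h\lesssim|\log h|^{1/2},\qquad\ell_h\lesssim h|\log h|^{3/4}.
\]
The estimates of Theorem \ref{thm:error} are then optimal, up to this logarithmic factor in the solution error.

In three dimensions, the condition can follow from mesh quality. Suppose that fewer than 60 tetrahedra meet at an interior vertex and that all edges at that vertex have valence at least 5, as in a mesh with acute dihedral angles. By Euler's formula for the link of the vertex, at least 12 of these edges have valence 5. Two of them must belong to a common tetrahedron, since otherwise there would be at least 60. The group of the star of the vertex therefore contains all permutations fixing that vertex. Two adjacent vertices of this kind generate $S_4$.

\subsection{Other operators and fluxes}

The type of an operator is decided by a rank computation on the reference element. For a triangular operator with $n_p$ nodes, the discrete divergence has rank at most $\dim\PP^{p-1}+2(n_p-\dim\PP^p)$. Type (A) therefore requires at least $p+1$ more nodes than a minimal operator. The SBP-$\Gamma$ operators of \cite{Hicken16}, with 3, 7, 12, and 18 nodes for $p=1,\dots,4$, do not have enough.

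\begin{remark}
Operators of type (C) can be stabilized without a penalty by using the LDG trace $\hat v=\R_{\gamma k}v_k$ on a sparse set of interior facets; compare \cite{CD07}, where all interior traces are one-sided. On such a facet, the left-hand side of \eqref{eq:par} becomes $\|\hat w\|_\gamma^2+\|\hat w+\jump{\bar v}\|_\gamma^2$, which is still equivalent to $\|\hat w\|_\gamma^2+\|\jump{\bar v}\|_\gamma^2$. Theorem \ref{thm:split} remains valid, and the facet enters \eqref{eq:graph} as a Neumann facet of $\Omega_k$. By the proof of \eqref{eq:claim}, the scheme is uniformly coercive for every degree if each element can reach such an $\Omega_k$ through a bounded number of averaged facets.
\end{remark}

\subsection{Equal-order discretizations of incompressible flow}\label{sec:stokes}

Equal-order DG methods for the Stokes equations normally penalize the pressure jumps \cite{CKSS02}. Their velocity-pressure coupling is $(\bt,\G q)$, where $\G$ is defined with $\Gamma^N=\partial\Omega$. The proofs of Theorems \ref{thm:split} and \ref{thm:coercive} apply to this case without change. Let $\tn\bt_0$ be the broken energy norm of the velocity, with jumps on all facets.

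\begin{proposition}
For exactly integrated discontinuous velocities and pressures of degree $p$,
\[
\inf_{q\in V_h,\ (q,1)=0}\ \sup_{\bt\in V_h^d}\frac{(\bt,\G q)}{\tn\bt_0\|q\|}\simeq\beta_h^{1/2}.
\]
Hence the pair is uniformly inf-sup stable without pressure stabilization if and only if $\rho_h$ is bounded.
\end{proposition}

\begin{proof}
Let $S(q)=\sup_{\bt}(\bt,\G q)/\tn\bt_0$. The choice $\bt=\G q$ and an inverse estimate give $S(q)\gtrsim h\|\G q\|\gtrsim\beta_h^{1/2}\|q-\bar q\|$. There is a field in $H_0^1(\Omega)^d$ with divergence $-\bar q$ and norm $O(\|\bar q\|)$ \cite{BBF13}. Its lowest-order Raviart--Thomas interpolant satisfies $\tn\bt_0\lesssim\|\bar q\|$ and, by \eqref{eq:div}, $(\bt,\G q)=\|\bar q\|^2$. Thus $S(q)\gtrsim\|\bar q\|$, and the lower bound follows. For $w\in W_h$, only the facet terms remain in the first line of \eqref{eq:Gk}, so $S(w)\le h\,\E(w)^{1/2}$. The upper bound follows from \eqref{eq:graph}.
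\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have characterized the stability of the unmodified BR1 method on simplicial meshes. The main findings are the following.
\begin{itemize}
\item The nullspace is determined by the group of projectivities of the mesh, and uniform coercivity is equivalent to a bounded rigidity radius.
\item For the DG method and for minimal SBP operators, uniform coercivity is possible exactly for $p=1,2,4$ on triangles and $p=1,2,3,4,5,7$ on tetrahedra. For all other degrees, the Dirichlet problem has a singular matrix on every mesh.
\item A bounded rigidity radius gives solution errors of order $h^{p+1}$, functional errors of order $h^{2p}$, and a spectrum without spurious eigenvalues. Without it, the solution can lose a full order for any degree.
\end{itemize}
The analysis is limited to straight-sided elements, and its constants depend on $p$. It does not cover tetrahedral diagonal-E operators whose facet values are not polynomials of degree $p$. We also do not claim that the exponent in the lower bound of \eqref{eq:two} is optimal.

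\end{document}
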